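\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Tr{{\rm Tr}\,}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{All linear relations between Potts and RSOS models on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We classify the linear relations between partition functions of $Q$-state
Potts models and RSOS models on a square-lattice torus, with
$Q^{1/2}=2\cos(\pi/p)$, allowing arbitrary topological seams in the RSOS model.
Unless $Q=1,2,3$, the identity of Richard and Jacobsen is the only relation
between the two models for even $p$, and there is none for odd $p$. When
non-contractible clusters may be reweighted, the relations are labelled by
the divisors of $p$, and we give them explicitly. Finally, the Potts partition
function is a finite linear combination of traces of transfer matrices, of
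whatever kind, if and only if $Q$ is an integer.

\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

On a graph with $V$ vertices and $E$ edges, the $Q$-state Potts model is
defined for complex $Q$ by the cluster expansion \cite{FK}
\beq
 Z_{\rm cluster}(x)=\sum_{\cal C}(\beta x)^{e({\cal C})}Q^{c({\cal C})},
 \qquad \beta=Q^{1/2}.
\eeq
Here ${\cal C}$ is a set of coloured edges, with $e({\cal C})$ elements and
$c({\cal C})$ clusters. We always assume $\beta,x\neq0$. Unless otherwise
stated, the graph is the square lattice of vertical width $L$ and horizontal
length $N$, wrapped on a torus. One column is then added by
\beq
 T=\beta^L\prod_{i=1}^L(x+e_{2i-1})\prod_{i=1}^L(1+xe_{2i}),
 \label{TM}
\eeq
where the $e_j$ are periodic Temperley-Lieb generators \cite{TL} with loop
weight $\beta$.

For $\beta=2\cos(\pi/p)$, with $p\ge3$ an integer, the $e_j$ can act on
heights, and $\Tr T^N$ becomes the partition function of the $A_{p-1}$ RSOS
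model \cite{ABF,Pasquier}. It has an expression which makes sense for any
lattice on the torus:
\beq
 Z_{\rm RSOS}=\beta^V\sum_{\{h\}}\prod_i S_{h_i}\prod_{\langle ij\rangle}
 \left[x\,\frac{\delta(h_i,h_j)}{S_{h_i}}
 +\frac{\delta(h_{i^*},h_{j^*})}{S_{h_{i^*}}}\right],
 \qquad S_h=\sin\frac{\pi h}{p}.
 \label{ZRSOS}
\eeq
The heights $1\le h_i\le p-1$ sit on the direct and dual vertices, and the
first product runs over both. Neighbouring direct and dual heights differ by
one, and $\langle i^*j^*\rangle$ is the edge dual to $\langle ij\rangle$. As in
Ref.~\cite{RJ05}, $Z_{\rm RSOS}^{\rm even}$ (resp.\ $Z_{\rm RSOS}^{\rm odd}$)
is the part of the sum in which the dual heights are even (resp.\ odd).

The two models weigh non-contractible clusters differently. Richard and
Jacobsen \cite{RJ05} nevertheless proved that
\beq
 (Q-1)\left(Z_{\rm RSOS}^{\rm even}(x)-Z_{\rm RSOS}^{\rm odd}(x)\right)
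 =Z_{\rm cluster}(x)-x^EZ_{\rm cluster}(x^{-1})\quad\mbox{for $p$ even},
 \label{RJ}
\eeq
along with twisted variants and a further relation special to $Q=3$.
They later obtained the eigenvalue amplitudes of $Z_{\rm cluster}$ in finite
size \cite{RJ07}, confirming formulae known in the continuum \cite{FSZ,RS}; see
Ref.~\cite{MKP} for extensions. The right-hand side of Eq.~(\ref{RJ}) is
proportional to the critical polynomial studied in Ref.~\cite{J15}. On the RSOS
side, many more seams are available than those used in Ref.~\cite{RJ05}
\cite{CMP,AFM,BGJST}. Most recently, Ikhlef and Morin-Duchesne \cite{IMD}
decomposed the periodic and twisted ADE state spaces into irreducible modules.

These works construct identities. To our knowledge it has remained open
whether the known ones are exhaustive, whether Eq.~(\ref{RJ}) has a counterpart
for odd $p$, and whether $Z_{\rm cluster}$ itself can be recovered from
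sufficiently many RSOS, or other local, partition functions. We answer the
three questions here.

In section~\ref{sec2} we encode each model by a topological weight and compute
part of the transfer matrix spectrum. In section~\ref{sec3} we show that every
relation between partition functions comes from a relation between weights,
even if it is assumed at just one temperature, or on just one suitable torus.
We then recognise the RSOS weights by a finite Fourier transform, and deduce
the complete list of relations. In section~\ref{sec4} we prove that for
non-integer $Q$ no finite family of transfer matrices reproduces
$Z_{\rm cluster}$. Section~\ref{sec5} discusses the scope of the results.

\section{Weights and transfer matrix spectra}
\label{sec2}

\subsection{Topological weights}

Direct and dual clusters are separated by $l$ loops, of which $n$ are
non-contractible. If $n>0$, then $n=2k$, the non-contractible loops share a
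primitive homology class $\pm\gamma\in\ZZ^2$, and there are $k$
non-contractible direct clusters. We say that the configuration lies in the
{\em sector} $u=k\gamma$, with $u$ and $-u$ identified. In $u=(a,b)$, the first
entry counts horizontal turns. If $n=0$, one cluster wraps both directions, and
the sector is called $+$ or $-$ according as that cluster is direct or dual.

A {\em weight} is a complex function $w$ of the sector $\sigma$. We set
\beq
 Z_\sigma=\beta^V\sum_{{\cal C}\in\sigma}x^{e({\cal C})}\beta^{l-n},\qquad
 Z[w]=\sum_\sigma w(\sigma)Z_\sigma,\qquad \Delta=Z_+-Z_-.
\eeq
The following facts are established, configuration by configuration, in
Refs.~\cite{Pasquier,RJ05}. The first three hold on any lattice on the torus.
\begin{enumerate}
\item $Z_{\rm cluster}$ has $w(k\gamma)=Q^k$, $w(+)=Q$ and $w(-)=1$.
\item $Z_{\rm RSOS}$ has $w(k\gamma)=\sum_{s=1}^{p-1}(2\cos(\pi s/p))^{2k}$
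 and $w(\pm)=p-1$.
\item $Z_{\rm RSOS}^{\rm even}-Z_{\rm RSOS}^{\rm odd}$ equals $\Delta$ for $p$
 even, and $0$ for $p$ odd.
\item Passing from $Z[w](x)$ to its {\em dual} $x^EZ[w](x^{-1})$ amounts to
 exchanging $w(+)$ and $w(-)$.
\end{enumerate}

We trade $w$ for an even function $f$ on $\ZZ^2$ and a number $d$, through the
invertible triangular system
\beq
 w(k\gamma)=\sum_{j=-k}^k\binom{2k}{k+j}f(j\gamma),\qquad w(\pm)=f(0)\pm d.
 \label{fd}
\eeq
For example, let $Z_{\rm loop}(\theta)$ have $w(k\gamma)=(2\cos\theta)^{2k}$
and $w(\pm)=1$. Then $d=0$ and $f(a,b)=\cos(2\theta\gcd(a,b))$, as in
Ref.~\cite{FSZ}. It follows that
\beq
 Y_m=\sum_{s=0}^{m-1}Z_{\rm loop}(\pi s/m)\quad\mbox{has}\quad
 f(u)=\chi_m(u)\equiv
 \begin{cases}m&\mbox{if }u\in m\ZZ^2,\\0&\mbox{otherwise.}\end{cases}
\eeq
In this notation
\beq
 Z_{\rm RSOS}=Y_p-Y_1,\qquad
 Z_{\rm cluster}=Z_{\rm loop}(\theta)
 +\frac{Q-1}{2}\left(Z_{\rm loop}(\pi/2)+\Delta\right)
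 \quad\mbox{for }\beta=2\cos\theta.
 \label{basic}
\eeq

Reflecting the square lattice gives $Z_{(a,b)}=Z_{(a,-b)}$. So $Z[w]$ depends
only on the {\em symmetrisation} of $w$, the average of $w$ and its mirror
image. We call $w$ {\em symmetric} if $f(a,b)=f(a,-b)$.

We call $w$ {\em regular} if, whenever one variable is fixed, $f$ is a finite
linear combination of exponentials of the other. Weights with periodic $f$ are
regular, and so is the weight of $Z_{\rm loop}(\theta)$.

\subsection{Oriented loops}

Let $O_u$ be the sum of $\beta^Vx^{e}\beta^{l-n}$ over all configurations, and
over all orientations of their non-contractible loops having total homology
$2u$. The binomial coefficient in Eq.~(\ref{fd}) counts these orientations,
whence $Z[w]=\sum_uf(u)O_u+d\Delta$; compare Refs.~\cite{RJ07,MKP}.

Put $K_a(t)=\sum_bO_{(a,b)}t^b$, so that $K_a(t)=K_a(t^{-1})=K_{-a}(t)$. For a
regular weight, write $f(a,b)=\sum_tc_a(t)t^b$. Then
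\beq
 Z[w]=\sum_{|a|\le L}\sum_tc_a(t)K_a(t)+d\,\Delta.
 \label{decomp}
\eeq

Each $K_a(t)$ is a six-vertex trace \cite{BKW}. Write $\beta=q+q^{-1}$ and
$t=y^{4L}$. On a ring of $2L$ arrows, let $e_j=|\psi\rangle\langle\psi'|$ act
at the sites $j,j+1$, where
\beq
 |\psi\rangle=q^{1/2}y\,|{\uparrow\downarrow}\rangle
 +q^{-1/2}y^{-1}|{\downarrow\uparrow}\rangle,\qquad
 \langle\psi'|=q^{1/2}y^{-1}\langle{\uparrow\downarrow}|
 +q^{-1/2}y\,\langle{\downarrow\uparrow}|.
 \label{6V}
\eeq
A half-turn of an oriented loop receives $q^{\pm1/2}$ according to its sense,
and $y^{\pm1}$ according to its vertical displacement. A contractible loop thus
weighs $\beta$ after summing over its orientations. A non-contractible loop has
no net turning, and collects only powers of $y$. Hence $K_a(t)$ is the trace of
$T^N$ on the states with $L+a$ arrows $\uparrow$.

The function $\Delta$ is a difference of two traces, for any $\beta$ (see also
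Ref.~\cite{J15}). To see this, substitute $e_j'\otimes e_j''$ for $e_j$ in
Eq.~(\ref{TM}). Here $e_j'$ is given by Eq.~(\ref{6V}) with $y=1$ and loop
weight $\beta/\sqrt2$, and $e_j''$ acts on $p=4$ heights of fixed parity. The
trace of each monomial in $T^N$ factorises, and contractible loops have weight
$(\beta/\sqrt2)\sqrt2=\beta$. By fact 3, the matrices $T'$ and $T''$ obtained
from the two parities satisfy
\beq
 \Delta=\Tr(T')^N-\Tr(T'')^N.
 \label{Dtrace}
\eeq

\subsection{The two highest levels}

We need the spectrum only for $a=L$ and $a=L-1$. It is given by
\beq
 K_L(t)=(\beta x)^{LN},\qquad
 K_{L-1}(t)=(\beta x)^{LN}\sum_{z^L=t}\left(\mu_+(z)^N+\mu_-(z)^N\right),
 \label{top}
\eeq
where $\mu_\pm(z)$ are the roots of
\beq
 \mu^2-\left(4+\beta x+\beta/x+z+z^{-1}\right)\mu+(1+\beta x)(1+\beta/x)=0.
 \label{mu}
\eeq

The first formula holds because all $e_j$ vanish for $a=L$. For $a=L-1$ there
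is one reversed arrow, and $e_j=|\psi_j\rangle\langle\psi_j'|$ has rank one.
The non-zero overlaps are $\langle\psi_j'|\psi_j\rangle=\beta$ and
$\langle\psi'_{j\pm1}|\psi_j\rangle=y^{\pm2}$, the last two being added when
$L=1$. Distinct generators of equal parity have zero product, so
\beq
 T=(\beta x)^L(1+x^{-1}E_{\rm o})(1+xE_{\rm e}),
\eeq
with $E_{\rm o}$ and $E_{\rm e}$ the sums of the odd and the even generators.

Translation by two sites has two-dimensional eigenspaces, labelled by
$\zeta^L=1$. On each of them, $E_{\rm o}$ and $E_{\rm e}$ have rank one and
trace $\beta$, while
\beq
 \Tr E_{\rm o}E_{\rm e}=(y^2+y^{-2}\zeta)(y^{-2}+y^2\zeta^{-1})=2+z+z^{-1},
 \qquad z=y^4/\zeta.
\eeq
Taking the trace and determinant of $T$ yields Eq.~(\ref{mu}). Note that
{\em a non-zero root $\mu$ determines $z$ up to inversion}.

\section{Relations between partition functions}
\label{sec3}

\subsection{Independence of the sectors}

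The identities of Ref.~\cite{RJ05} are proved by comparing weights. We first
show that no identity can escape this method.

\begin{theorem}
\label{th1}
(a) Let $L,N\ge2$ be coprime. The following polynomials in $x$ are linearly
independent: $Z_+$, $Z_-$, $Z_{(L,0)}=Z_{(0,N)}$, and the $Z_{(a,b)}$ with
$a,b\ge0$ and $0<a/L+b/N<1$. Every other sector is empty or a mirror image of
one of these.

(b) Fix $\beta>0$ and $x>0$, and let $w$ be symmetric and regular. If $Z[w]=0$
for all sufficiently large $L$ and $N$, then $f=0$. Moreover $d=0$, unless
$x=1$.
\end{theorem}

To prove (a), let $(a,b)=k\gamma$ with $a,b\ge0$. A configuration in this
sector contains $k$ vertex-disjoint cycles of class $\gamma$. Their total
length is at least $aN+bL$ and at most $LN$. The sector is therefore empty
unless $\kappa\equiv a/L+b/N\le1$.

If $\kappa\le1$, the lower bound is attained. On the plane covering the torus,
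set $\phi(X,Y)=aY/L-bX/N$, and consider the disjoint strips
$j\le\phi<j+\kappa$, with $j\in\ZZ$. Each strip contains exactly one vertex of
every antidiagonal $X+Y={\rm const}$. These vertices form a path, which steps
right if $\phi-j\ge b/N$ and up otherwise. The periods of the torus shift $j$
by $-b$ and $a$. So the strips fall into $k$ orbits, and each strip is
preserved exactly by the multiples of $\gamma$. The paths thus project to $k$
disjoint monotone cycles of class $\gamma$, with $aN+bL$ edges in all.

Any configuration of the sector with this minimal number of edges consists of
$k$ cycles and of isolated vertices. All of them have $l-n=V-e$, so their
contributions cannot cancel. The lowest power of $x$ in $Z_{(a,b)}$ is
therefore $x^{aN+bL}$.

By coprimality these exponents are distinct, except for $(L,0)$ and $(0,N)$.
Each of those two sectors has a single configuration, contributing
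$(\beta x)^{LN}$. Finally, only $Z_-$ contains $x^0$, and only $Z_+$ contains
$x^E$. This proves (a).

For (b), fix a large $N$ and apply Eqs.~(\ref{decomp}) and (\ref{Dtrace}) with
the two directions exchanged. They express $Z[w]$, for all $L\ge1$, as a finite
combination of exponentials $\Lambda^L$ with $\Lambda\neq0$. Distinct
exponentials are linearly independent on any half-line. Hence $Z[w]=0$ for
{\em every} $L\ge1$ and all large $N$.

We now show by induction on $a\ge0$ that $c_a=0$. By symmetry,
$c_a(t)=c_a(t^{-1})=c_{-a}(t)$. Since $\mu_+\mu_->1$, for every $z$ at least
one of the roots $\mu_\pm(z)$ differs from $0$ and $1$.

Take $L=1$. The sector $-$ consists of the proper subsets of the horizontal
edges, so $Z_-=(\beta x)^N[(1+\beta/x)^N-1]$, and $Z_+$ follows by duality.
Eqs.~(\ref{decomp}) and (\ref{top}) give
\beq
 \sum_tc_0(t)\left(\mu_+(t)^N+\mu_-(t)^N\right)+2f(1,0)
 +d\left[(1+\beta x)^N-(1+\beta/x)^N\right]=0.
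\eeq
The numbers $1+\beta x$ and $1+\beta/x$ are the two roots at $t=-1$. For
$t\neq-1$, a root other than $1$ arises only from $t^{\pm1}$. Its coefficient
is a positive multiple of $c_0(t)$, which must vanish. If $x\neq1$, the roots
at $t=-1$ are distinct, so $c_0(-1)\pm d=0$. If $x=1$ we get $c_0(-1)=0$, and
$\Delta$ vanishes on every torus by duality. In both cases $c_0=0$ and
$d\Delta=0$.

Suppose that $c_0=\cdots=c_{a-1}=0$, and take $L=a+1$. Then
\beq
 \sum_zc_a(z^L)\left(\mu_+(z)^N+\mu_-(z)^N\right)+f(L,0)=0,
\eeq
where the sum is finite. Looking again at a root other than $1$ gives
$c_a(z^L)=0$ for every $z$. This completes the proof.

\subsection{RSOS model with seams}

For the rest of this section $\beta=2\cos(\pi/p)$. We put
$A=i\,{\rm e}^{i\pi/2p}$ and $\omega=A^4={\rm e}^{2\pi i/p}$, so that
$\beta=-A^2-A^{-2}$. We write $[u,v]=u_1v_2-u_2v_1$.

The heights occupy the faces of the medial lattice. The two terms in
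Eq.~(\ref{ZRSOS}) correspond to the two ways of splitting a medial vertex. To
make a seam, draw an even number of parallel curves of class $\gamma$ over the
medial lattice, and put heights on the faces of the resulting graph. Use
Eq.~(\ref{ZRSOS}) with the same prefactor, but at each new crossing replace the
coefficients $x$ and $1$ by Kauffman's coefficients $A^{\pm1}$. These are the
braid-limit seams of Refs.~\cite{CMP,BGJST}.

Define the Chebyshev polynomials by $P_m(z+z^{-1})=z^m+z^{-m}$. For
$v=k\gamma$, let $R_v$ be the partition function with the seam
$P_{2k}(\gamma)$, where $\gamma^j$ stands for $j$ parallel curves. In
particular $R_0=2Z_{\rm RSOS}$.

To evaluate $R_v$ we use the Kauffman skein algebra of the torus, whose product
is superposition. Consider the algebra with basis $W_u$, $u\in\ZZ^2$, and
product
\beq
 W_uW_v=A^{[u,v]}W_{u+v}.
 \label{qtorus}
\eeq
Frohman and Gelca \cite{FG} proved that $\gamma\mapsto W_\gamma+W_{-\gamma}$
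identifies the skein algebra with the subalgebra fixed by the automorphism
$\Theta:W_u\mapsto W_{-u}$.

To a weight with $d=0$ we attach the linear form
\beq
 \varphi(W_{2u})=f(u),\qquad\varphi(W_u)=0\quad\mbox{for }u\notin2\ZZ^2.
 \label{phi}
\eeq
By Eq.~(\ref{fd}), $\varphi$ takes the value $\beta^{l-n}w(\sigma)$ on a loop
diagram with $n$ even, and zero on one with $n$ odd.

Let $\rho$ be the form attached to $Z_{\rm RSOS}$, for which $f=\chi_p-1$.
Splitting the new crossings and applying fact 2 shows that a seam $X$ changes
$\rho$ into $\rho(X\,\cdot\,)$. So $R_v$ has $d=0$, and its function $f$ is
\begin{eqnarray}
 f_v(u)&=&\tfrac12\,\rho\big((W_{2v}+W_{-2v})(W_{2u}+W_{-2u})\big)\nonumber\\
 &=&\chi_p(u+v)+\chi_p(u-v)-\omega^{[v,u]}-\omega^{-[v,u]}.
\end{eqnarray}
On functions on $(\ZZ/p\ZZ)^2$, introduce the Fourier transform
\beq
 ({\cal F}f)(u)=\frac1p\sum_{v\bmod p}\omega^{[v,u]}f(v),\qquad{\cal F}^2=1.
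\eeq
With $\delta_v$ the indicator function of the class of $v$, the result reads
\beq
 f_v=p\,(1-{\cal F})(\delta_v+\delta_{-v}).
 \label{fv}
\eeq

\subsection{Characterisation of the RSOS weights}

The classification should not depend on a particular list of twists, so we use
a property common to all of them. A weight $w$ assigns the number
$\beta^{l-n}w(\sigma)$ to any loop diagram whose regions are labelled
alternately direct and dual. We call $w$ {\em restricted} if it annihilates
every combination of diagrams which agree outside a disc and form, inside the
disc, the Jones-Wenzl projector on $p-1$ strands.

This projector vanishes in the height representation on any ADE diagram of
Coxeter number $p$ \cite{GHJ}, and a topological seam can be moved away from
the disc. So all these models have restricted weights, in either parity
sector and with any twists or topological seams.

\begin{theorem}
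\label{th2}
The following are equivalent:

(i) $w$ is restricted;

(ii) $f$ has period $p$ in both variables, ${\cal F}f=-f$, and $d=0$ if $p$ is
odd;

(iii) $w$ is a linear combination of the weights of the $R_v$ and of
$Z_{\rm RSOS}^{\rm even}-Z_{\rm RSOS}^{\rm odd}$.

\noindent When they hold,
\beq
 Z[w]=\frac1{4p}\sum_{v\bmod p}f(v)R_v
 +d\left(Z_{\rm RSOS}^{\rm even}-Z_{\rm RSOS}^{\rm odd}\right).
 \label{inversion}
\eeq
\end{theorem}

The Jones-Wenzl quotient on the torus, and its link with finite Weyl
quantisation, are known from topological field theory \cite{GU,FNSWW}. We give
a direct proof of the version needed here, which distinguishes direct from dual
regions.

We have just seen that (iii) implies (i). If (ii) holds, Eq.~(\ref{fv}) gives
$\sum_vf(v)f_v=2p(1-{\cal F})f=4pf$. Together with fact 3, this yields
Eq.~(\ref{inversion}) and (iii).

Assume (i). Exchanging the labels direct and dual preserves (i) and changes the
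sign of $d$. So $(f,0)$ and $(0,d)$ are separately restricted. Closing the
projector along a horizontal annulus produces the Chebyshev polynomial of the
second kind \cite{Lickorish}, that is,
\beq
 U=\sum_{j=0}^{p-1}W_{(2j-p+1,0)}.
\eeq
For odd $p$, this polynomial in the horizontal curve has constant term $\pm1$.
The diagrams contributing to that term all lie in the same sector, $+$ or $-$,
fixed by the label outside the annulus. Evaluating the weight $(0,d)$ gives
$d=0$.

Now let $\varphi$ be the form (\ref{phi}) of $(f,0)$. For skein elements $X$
and $Y$ we have
\beq
 \varphi(XUY)=0,
 \label{ideal}
\eeq
since $X$ and $Y$ can be moved off the disc before the crossings are split. As
$\varphi\circ\Theta=\varphi$, Eq.~(\ref{ideal}) remains true when $Y$ is not
fixed by $\Theta$.

Choose $X=1$ and $Y=(W_{(1,0)}-W_{(-1,0)})W_{(2a+p,2b)}$. The sum over $j$
telescopes, leaving $A^{2pb}f(a+p,b)=A^{-2pb}f(a,b)$. Since $A^{4p}=1$, $f$ has
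period $p$ in $a$. A vertical annulus gives the period in $b$.

Next put $g(r,s)=\sum_{j\bmod p}\omega^{jr}f(j,s)$. Choose
$X=W_{(0,s-r)}+W_{(0,r-s)}$ and $Y=W_{(p-1,r+s)}$. By Eq.~(\ref{qtorus}),
\beq
 0=\varphi(XUY)=A^{-(p-1)(r+s)}\big(g(r,s)+g(s,r)\big).
\eeq
The map $f\mapsto g$ is invertible, and it sends ${\cal F}f$ to the transpose
of $g$. Hence ${\cal F}f=-f$, and the theorem is proved.

We shall say that $Z[w]$ is {\em of RSOS type} if it coincides, for all $x$,
$L$ and $N$, with $Z[w']$ for some restricted $w'$. The mirror image of a
restricted weight is restricted. By Theorem~\ref{th1}(a), therefore,
{\em $Z[w]$ is of RSOS type if and only if the symmetrisation of $w$ satisfies
(ii)}.

Symmetric solutions of (ii) correspond to antisymmetric matrices $g$ that are
even in each index. The functions of RSOS type thus form a space of dimension
$\binom{\lfloor p/2\rfloor+1}{2}$ for $p$ odd, and one more than this for $p$
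even.

\subsection{Untwisted cluster models}

Give the non-contractible clusters an arbitrary weight, independent of their
direction, and choose $w(\pm)$ freely. The resulting partition functions span
the same space as $\Delta$ and the $Z_{\rm loop}(\theta)$, with $\theta$
complex.

\begin{theorem}
\label{th3}
For every divisor $m$ of $p$,
\beq
 Y_m-Y_{p/m}=\frac{m}{2p}\sum_{v\in(m\ZZ/p\ZZ)^2}R_v.
 \label{divisors}
\eeq
A finite linear combination of $\Delta$ and the $Z_{\rm loop}(\theta)$ is of
RSOS type if and only if it is a combination of these $Y_m-Y_{p/m}$ and, for
even $p$, of $\Delta$.
\end{theorem}

A geometric sum shows that ${\cal F}\chi_m=\chi_{p/m}$. Summing Eq.~(\ref{fv})
over $v\in(m\ZZ/p\ZZ)^2$ then gives $(2p/m)(\chi_m-\chi_{p/m})$, which is
Eq.~(\ref{divisors}).

Conversely, any combination of the stated kind has a symmetric function
$f(a,b)=h(\gcd(a,b))$. If it has period $p$, then
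\beq
 h(k)=f(k,0)=f(k,p)=h(\gcd(k,p)).
\eeq
By M\"obius inversion, $f=\sum_{m|p}\lambda_m\chi_m$ with unique coefficients.
The condition ${\cal F}f=-f$ becomes $\lambda_{p/m}=-\lambda_m$, and
Theorem~\ref{th2} gives the condition on $d$. This proves the theorem.

Besides Eq.~(\ref{RJ}), there is thus exactly one independent relation for each
divisor $m>\sqrt p$. Pasquier's formulae for the untwisted ADE models
\cite{Pasquier} account for at most three of them. The first that they miss is
$Y_5-Y_3$, at $p=15$. The labelling by divisors is the lattice counterpart of
the known basis of $su(2)$ modular invariants \cite{CIZ}.

\subsection{Twisted cluster models}

A twisted cluster model has $w(k\gamma)=Q_\gamma^k$, where
$Q_\gamma=Q_{-\gamma}$ depends only on $\gamma$ modulo some fixed integer. We
allow any $w(\pm)$, so that duals are included. Such weights are regular.

Twist the Potts model by two commuting permutations $\pi_1,\pi_2$ of finitely
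many spin states. Then $Q-Q_\gamma$ is the number of states moved by
$\pi_1^{\gamma_1}\pi_2^{\gamma_2}$. These twists make sense for any $Q$, and
they have $Q_\gamma\in Q+\ZZ$. Ref.~\cite{RJ05} uses two other twists: in
$Z_{\rm cluster}^{Q_0=1}$ one has $Q_\gamma=1$ for $\gamma_2$ odd, and in
$Z_{\rm cluster}^{Q_0=0}$ one has $Q_\gamma=0$ for $3\nmid\gamma_2$. In the
remaining directions $Q_\gamma=Q$.

\begin{theorem}
\label{th4}
Let $p\neq3,4,6$. Let $Z$ be a finite linear combination of twisted cluster
partition functions with all $Q_\gamma\in Q+\ZZ$, or else a linear combination
of $Z_{\rm cluster}$, $Z_{\rm cluster}^{Q_0=1}$, $Z_{\rm cluster}^{Q_0=0}$ and
their duals. If $Z$ is of RSOS type, then $Z$ is a multiple of $\Delta$ for $p$
even, and $Z=0$ for $p$ odd.
\end{theorem}

Both families are stable under reflection, so we may take $w$ symmetric and
restricted. Write $w(k\gamma)=\sum_\lambda C_\gamma(\lambda)\lambda^k$ for
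$k\ge1$, a finite sum over distinct $\lambda\in(Q+\ZZ)\cup\ZZ$. Choose
$C_\gamma(0)$ so that $\sum_\lambda C_\gamma(\lambda)=f(0)$. Setting
$\lambda=2+\xi_\lambda+\xi_\lambda^{-1}$, Eq.~(\ref{fd}) gives
\beq
 f(j\gamma)=\frac12\sum_\lambda C_\gamma(\lambda)
 \left(\xi_\lambda^{j}+\xi_\lambda^{-j}\right),\qquad j\in\ZZ.
\eeq
Since $f$ has period $p$, each $\xi_\lambda$ with $C_\gamma(\lambda)\neq0$ is a
power of $\omega$.

Let $r$ be coprime to $p$, and let $s_r$ be the automorphism
$\omega\mapsto\omega^r$ of $\QQ(\omega)$. Complete $\gamma$ to a basis
$(\gamma,\tilde\gamma)$ of $\ZZ^2$. The vector
$\gamma'=r\gamma+p\tilde\gamma$ is primitive, and $f(j\gamma')=f(jr\gamma)$ for
all $j$. Therefore
\beq
 C_{\gamma'}(s_r\lambda)=C_\gamma(\lambda).
 \label{galois}
\eeq

For $p\neq3,4,6$, the number $Q=2+\omega+\omega^{-1}$ is irrational, so we can
choose $r$ with $s_rQ\neq Q$. Suppose that some $\lambda\in Q+\ZZ$ occurs. By
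Eq.~(\ref{galois}) the irrational number $s_r\lambda$ occurs too, and must lie
in $Q+\ZZ$. Then $s_rQ-Q$ is a non-zero integer, which is impossible because
$s_r$ has finite order. So only integer $\lambda$ occur.

In the first family this forces $w(k\gamma)=0$ for all $k\ge1$, whence
$f=f(0)(\chi_2-\chi_1)$. The $\chi_m$ are linearly independent, and a
combination allowed by Theorem~\ref{th3} contains $\chi_p$ whenever it contains
$\chi_1$. Thus $f=0$.

In the second family, let $c,c',c''$ be the coefficients of the three
functions, each added to the coefficient of its dual. The equations
$C_\gamma(Q)=0$ for $\gamma=(0,1),(1,2),(1,3)$ read $c=c+c'=c+c''=0$. Again
$f=0$. In both cases $Z=d\Delta$, with $d=0$ for odd $p$, as claimed.

\subsection{The cases $Q=1,2,3$}

The values excluded from Theorem~\ref{th4} are true exceptions. For $p=3,4,6$
the spin model is the height model on $A_2$, $A_3$, $D_4$ respectively, and
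permutations of the spin states are symmetries of the diagram. Every twisted
spin partition function is therefore of RSOS type, and Eq.~(\ref{inversion})
expands it on the $R_v$.

Without twists, $Z_{\rm cluster}=Z_{\rm RSOS}^{\rm even}$ for $p=3,4$. For
$p=6$, Eqs.~(\ref{basic}) and (\ref{divisors}) give
\beq
 Z_{\rm cluster}=\tfrac12(Y_6-Y_1)-\tfrac12(Y_3-Y_2)+\Delta
 =\tfrac18\left(R_0-R_{(3,0)}-R_{(0,3)}-R_{(3,3)}\right)+\Delta,
\eeq
a form of the known orbifold relation between $D_4$ and $A_5$ \cite{FGi}.

\section{The cluster partition function as a sum of traces}
\label{sec4}

One might still hope to obtain $Z_{\rm cluster}$ from local models other than
RSOS models. For non-integer $Q$ its amplitudes are not all integers
\cite{RJ07,GRZ}. This rules out a single trace, but it leaves room for a linear
combination of several. We now exclude that as well.

\begin{theorem}
\label{th5}
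Fix non-zero complex numbers $Q$ and $x$. The following holds if and only if
$Q\in\ZZ$: there are finitely many constants $C_i$, and for each large $L$
square matrices $T_{i,L}$, such that
\beq
 Z_{\rm cluster}=\sum_iC_i\,\Tr(T_{i,L})^N\quad\mbox{for all large }N.
 \label{traces}
\eeq
\end{theorem}

Put $\tau=Q-2$ and $B_k=P_k(\tau)+(-1)^k(Q-1)$. By Eq.~(\ref{basic}),
$Z_{\rm cluster}$ has $2f(a,b)=B_{\gcd(a,b)}$. Eq.~(\ref{decomp}) becomes
\begin{eqnarray}
 Z_{\rm cluster}&=&K_0({\rm e}^{2i\theta})+\frac{Q-1}2\big(K_0(-1)+\Delta\big)
 +\sum_{a=1}^L\sum_{t^a=1}\alpha_a(t)K_a(t),\label{ampl}\\
 \alpha_a(t)&=&\frac1a\sum_{b=1}^aB_{\gcd(a,b)}\,t^{-b},\nonumber
\end{eqnarray}
which is the amplitude formula of Refs.~\cite{RS,RJ07} in six-vertex form.
Ramanujan sums being integers, $a\,\alpha_a(t)$ is an integer combination of
the $B_k$ with $k|a$. Each $B_k$ with $k\ge1$ is an integer polynomial in $Q$
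of degree at most $k$, and is monic of degree $k$ for $k\ge2$.

For fixed $L$, write $Z_{\rm cluster}=\sum_{\Lambda\neq0}{\cal A}(\Lambda)
\Lambda^N$. The amplitudes ${\cal A}(\Lambda)$ are unique. By
Eqs.~(\ref{Dtrace}) and (\ref{ampl}),
\beq
 {\cal A}(\Lambda)=n_0+n_1\frac{Q-1}2
 +\sum_{a=1}^L\sum_{t^a=1}m_{a,t}\,\alpha_a(t),
 \label{A}
\eeq
where $n_0,n_1\in\ZZ$ and $m_{a,t}$ is the multiplicity of $\Lambda$ in
$K_a(t)$. This allows for any coincidence of eigenvalues between levels.

Suppose first that $Q\in\ZZ$. Then $B_k$ is an integer combination of traces of
$k$th powers of integer matrices. The Gauss congruences \cite{Zarelua} give
$B_k=\sum_{m|k}m\,r_m$ with $r_m\in\ZZ$. Hence
$B_{\gcd(a,b)}=\sum_{m|a}r_m\sum_{t^m=1}t^b$, and the $\alpha_a(t)$ are
integers. All amplitudes lie in $\frac12\ZZ$, and Eq.~(\ref{traces}) holds with
two diagonal matrices and $C_i=\pm\frac12$.

Now suppose that $Q\notin\ZZ$ and that Eq.~(\ref{traces}) holds. The amplitudes
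for all large $L$ then lie in the finitely generated additive group
\beq
 M=\QQ(Q)\cap\sum_i\ZZ\,C_i.
\eeq
We contradict this in two cases.

{\em Case 1: $Q$ is rational or transcendental.} If $Q$ is rational, let $\nu$
be the $\ell$-adic valuation, for a prime $\ell$ dividing its denominator, and
let $L$ be a large power of $\ell$. If $Q$ is transcendental, let $\nu$ be
minus the degree in $Q$, and let $L$ be any large integer. Then
$\nu(Q)\le-1$, and $\nu(a)=\nu(L-a)<L-a$ for $1\le a<L$.

Take $\Lambda=(\beta x)^L$. By Eq.~(\ref{top}), the level $a=L$ contributes
$\sum_t\alpha_L(t)=B_L$ to Eq.~(\ref{A}), and $\nu(B_L)=L\nu(Q)$. For $a<L$,
\beq
 \nu(\alpha_a(t))\ge a\nu(Q)-\nu(a)>L\nu(Q).
\eeq
The first two terms of Eq.~(\ref{A}) have valuation at least
$\nu(Q)-1>L\nu(Q)$. So $\nu({\cal A}(\Lambda))=L\nu(Q)$, which tends to
$-\infty$. But $\nu$ is bounded below on $M$.

{\em Case 2: $Q$ is algebraic and irrational.} By the Frobenius density theorem
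\cite{SL}, there are infinitely many primes $\ell$ modulo which the minimal
polynomial of $\tau$ does not split into linear factors. Take such a prime
$\ell\ge5$, large enough that $\tau$ and the generators of $M$ are integral at
all places above $\ell$. The $\ell$-adic valuation has an extension $\nu$ to
$\QQ(Q)$ for which the residue of $\tau$ lies outside the prime field. Thus
$\nu(\tau^\ell-\tau)=0$.

The polynomial $P_\ell(\tau)-\tau^\ell$ has coefficients divisible by $\ell$.
So $B_\ell-B_1=P_\ell(\tau)-\tau$ has valuation zero as well. Moreover
\beq
 \alpha_\ell(t)=\frac{B_\ell-B_1}{\ell}+B_1\,\delta(t,1).
\eeq

Choose $L=\ell+1$. By Eq.~(\ref{top}), the eigenvalues at level $\ell$ are
$(\beta x)^L\mu_\pm(z)$ with $z^{\ell L}=1$. They are not all zero, because
$\mu_++\mu_-$ vanishes for at most two values of $z$. Let $\Lambda$ be a
non-zero one. It determines $z$ up to inversion, so its total multiplicity
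$\sum_tm_{\ell,t}$ lies between $1$ and $4$, and is prime to $\ell$.

The level $\ell$ therefore contributes a term of negative valuation to
Eq.~(\ref{A}). All other terms have $\nu\ge0$, since no other $a$ between $1$
and $L$ is divisible by $\ell$. Hence $\nu({\cal A}(\Lambda))<0$, whereas
$\nu\ge0$ on $M$. The theorem is proved.

\section{Discussion}
\label{sec5}

The main results are the independence of the sectors (Theorem~\ref{th1}), the
resulting classification (Theorems~\ref{th2}--\ref{th4}), and the criterion for
a sum of traces (Theorem~\ref{th5}). In particular, Eq.~(\ref{RJ}) is the only
linear relation between Potts and RSOS partition functions for even $p\ge8$,
and there is none for odd $p\ge5$.

Fixing the temperature or the size produces nothing new. All the models
considered have regular weights. By Theorem~\ref{th1}(b), a relation between
them that holds on all large tori at one value of $x>0$ holds at every
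temperature. The sole exception is $\Delta=0$ at the selfdual point. By
Theorem~\ref{th1}(a), a relation among a given finite list of models that holds
for all $x$ on one sufficiently large torus with coprime sides holds on all
tori.

Eqs.~(\ref{inversion}) and (\ref{divisors}) are identities between weights.
They remain valid on any lattice on the torus, with edge-dependent couplings.
Their completeness at uniform coupling has been proved here for the square
lattice only.

The classification concerns seams that are topological on the lattice. It does
not cover defects that become topological only in the continuum limit, such as
those of type $(r,1)$ in Ref.~\cite{BGJST}. Theorem~\ref{th5} does apply to
such defects when they run along the transfer direction, since it makes no
assumption on the matrices. It also allows the insertion, in each trace, of an
operator commuting with $T_{i,L}$ whose eigenvalues belong to a fixed finite
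set: the amplitudes still lie in a finitely generated group.

\begin{thebibliography}{99}

\bibitem{FK} C.M. Fortuin and P.W. Kasteleyn, Physica {\bf 57}, 536 (1972).

\bibitem{TL} H.N.V. Temperley and E.H. Lieb, Proc. R. Soc. London A {\bf 322},
251 (1971).

\bibitem{ABF} G.E. Andrews, R.J. Baxter and P.J. Forrester, J. Stat. Phys.
{\bf 35}, 193 (1984).

\bibitem{Pasquier} V. Pasquier, Nucl. Phys. B {\bf 285}, 162 (1987);
J. Phys. A {\bf 20}, L1229 (1987).

\bibitem{RJ05} J.-F. Richard and J.L. Jacobsen, {\em Relations between Potts
and RSOS models on a torus}, math-ph/0507048.

\bibitem{RJ07} J.-F. Richard and J.L. Jacobsen, {\em Eigenvalue amplitudes of
the Potts model on a torus}, math-ph/0608055.

\bibitem{FSZ} P. Di Francesco, H. Saleur and J.-B. Zuber, J. Stat. Phys.
{\bf 49}, 57 (1987).

\bibitem{RS} N. Read and H. Saleur, Nucl. Phys. B {\bf 613}, 409 (2001).

\bibitem{MKP} A. Morin-Duchesne, A. Kl\"umper and P.A. Pearce, {\em Modular
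covariant torus partition functions of dense $A_1^{(1)}$ and dilute
$A_2^{(2)}$ loop models}, arXiv:2501.19288.

\bibitem{J15} J.L. Jacobsen, {\em Critical points of Potts and O($N$) models
from eigenvalue identities in periodic Temperley-Lieb algebras},
arXiv:1507.03027.

\bibitem{CMP} C.H.O. Chui, C. Mercat and P.A. Pearce, J. Phys. A {\bf 36},
2623 (2003).

\bibitem{AFM} D. Aasen, P. Fendley and R.S.K. Mong, {\em Topological defects
on the lattice: dualities and degeneracies}, arXiv:2008.08598.

\bibitem{BGJST} J. Bellet\^ete, A.M. Gainutdinov, J.L. Jacobsen, H. Saleur and
T.S. Tavares, {\em Topological defects in periodic RSOS models and anyonic
chains}, arXiv:2003.11293.

\bibitem{IMD} Y. Ikhlef and A. Morin-Duchesne, {\em Temperley-Lieb modules and
local operators for critical ADE models}, arXiv:2602.15742.

\bibitem{BKW} R.J. Baxter, S.B. Kelland and F.Y. Wu, J. Phys. A {\bf 9}, 397
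(1976).

\bibitem{FG} C. Frohman and R. Gelca, {\em Skein modules and the
noncommutative torus}, Trans. Amer. Math. Soc. {\bf 352}, 4877 (2000);
Theorem 2 of math/9806107.

\bibitem{GHJ} F.M. Goodman, P. de la Harpe and V.F.R. Jones, {\em Coxeter
graphs and towers of algebras} (Springer, 1989).

\bibitem{GU} R. Gelca and A. Uribe, Commun. Math. Phys. {\bf 233}, 493 (2003).

\bibitem{FNSWW} M. Freedman, C. Nayak, K. Shtengel, K. Walker and Z. Wang,
Ann. Phys. {\bf 310}, 428 (2004).

\bibitem{Lickorish} W.B.R. Lickorish, {\em An introduction to knot theory}
(Springer, 1997), chapter 13.

\bibitem{CIZ} D. Gepner and Z. Qiu, Nucl. Phys. B {\bf 285}, 423 (1987);
A. Cappelli, C. Itzykson and J.-B. Zuber, Commun. Math. Phys. {\bf 113}, 1
(1987).

\bibitem{FGi} P. Fendley and P. Ginsparg, Nucl. Phys. B {\bf 324}, 549 (1989).

\bibitem{GRZ} V. Gorbenko, S. Rychkov and B. Zan, {\em Walking, weak
first-order transitions, and complex CFTs II}, arXiv:1808.04380.

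\bibitem{Zarelua} A.V. Zarelua, Proc. Steklov Inst. Math. {\bf 263}, 78 (2008).

\bibitem{SL} P. Stevenhagen and H.W. Lenstra, Math. Intelligencer {\bf 18},
no.~2, 26 (1996).

\end{thebibliography}

\end{document}
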